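\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\op}{\operatorname}

\title{Isolated singularities of locally convex immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a positively curved immersed hypersurface is, around an
isolated singularity, a finite union of convex pieces. In particular,
every isolated singularity of a surface of constant positive curvature
in $\R^3$ has finite area. This answers a question of G\'alvez,
Hauswirth and Mira, and removes the finiteness hypothesis from their
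classification.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be the closed unit disk. An immersion
$P:D\setminus\{0\}\to\R^3$ has an {\it isolated singularity} if it
extends continuously to $D$. For graphs of positive curvature, the study
of such points belongs to the theory of elliptic Monge-Amp\`ere equations
(cf. \cite{J,HB,GJM}). For embedded surfaces, they appear in the work of
Greene-Wu \cite{GW} on punctured ovaloids. An immersed surface, however,
may wind around its singular point, and nothing in the definition bounds
the number of its sheets.

G\'alvez-Hauswirth-Mira \cite{GHM} classified the isolated singularities
of immersed surfaces of constant Gaussian curvature $K>0$ under the
assumption that the area is finite. They proved that this assumption is
equivalent to the finiteness of the total mean curvature, and observed
that it holds when the mean curvature is bounded. They left open whether
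it always holds (see \cite[Section 3]{GHM}).

We answer this question by a structure theorem which needs no equation
for the curvature, no bound on it, and no assumption on the topology.
Throughout the paper, $M$ is a connected non-compact manifold of dimension
$n\ge 2$ whose boundary is compact or empty. A $C^2$-immersion
$P:M\to\R^{n+1}$ is called {\it strictly locally convex} if it has a unit
normal vector field $\nu$ such that $dP\cdot d\nu$ is positive definite.
For $n=2$, this means $K>0$. We say that $P$ {\it tends to the origin}
$o$ if the set $\{|P|\ge t\}$ is compact for each $t>0$. We denote by
$\sigma_k$ the $k$-th elementary symmetric function of the principal
curvatures, with $\sigma_0:=1$.

\begin{theorem}\label{thm:main}
Let $P:M\to\R^{n+1}$ be a strictly locally convex immersion tending to
the origin. Then the following hold.
\begin{enumerate}
\item[{\rm (1)}] $M$ is obtained from a compact topological manifold
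$\overline M$ by removing a union $L$ of boundary components. The map
$P/|P|$ extends continuously to $L$, and locally embeds $L$ into the
boundary of a convex open subset of the unit sphere $S^n$.
\item[{\rm (2)}] $M$ is covered by finitely many open sets, each of which
is embedded by $P$ into the boundary of a convex body.
\item[{\rm (3)}] There is a constant $C$ such that
$$
\int_{\{|P|<t\}}\sigma_k\,dA\le C\,t^{n-k}
\qquad (t>0,\ \ k=0,1,\dots,n).
$$
\end{enumerate}
\end{theorem}

For $n=2$, the genus, the number of ends, the area, the total mean
curvature and the total curvature are therefore all finite. Combining
the finiteness of the area with \cite{GHM}, we obtain:

\begin{corollary}\label{cor:K}
Every isolated singularity of an immersed surface of constant positive
Gaussian curvature in $\R^3$ has finite area. Consequently, it is a
removable singularity, a branch point, or an immersed conical
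singularity in the sense of \cite{GHM}.
\end{corollary}

The theorem is proved by means of two metrics of constant curvature $1$.
The first is induced by $\nu$, and is used in Section 2 to show that the
hypersurface is star-shaped near the singular point. The second is
induced by $P/|P|$. With respect to it, the radius function $1/|P|$ of the
inverted hypersurface is proper and convex in the spherical sense
(Section 3), which forces the metric completion to be compact
(Section 4). The passage from local to global convexity goes back to
Tietze \cite{T} and van Heijenoort \cite{H}. For topological finiteness
theorems on compact positively curved hypersurfaces without
singularities, see Alexander-Ghomi-Wong \cite{AGW}.

When $K$ lies between two positive constants, the finiteness of the area
also has a short direct proof, based on an identity used in \cite{GHM}.
We give it in Section 5 for an arbitrary ambient $3$-manifold. In
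Section 6, we show that for $n\ge3$ each end is embedded and convex, so
that Hadamard's theorem on ovaloids remains true with isolated
singularities. Surfaces of non-positive curvature are treated in the
appendix.

\section{The positivity of the support function}

Let $P$ be as in Theorem \ref{thm:main}, and let
$$
h:=P\cdot\nu
$$
be its support function. We do not assume that $P$ omits the origin.

\begin{proposition}\label{prop:h}
The set $\{x\in M\,;\,h(x)\le0\}$ is compact.
\end{proposition}

In this section, $M$ carries the metric $d\nu\cdot d\nu$. Since $\nu$ is
a local $C^1$-diffeomorphism, the interior of $M$ is locally isometric to
$S^n$. We write $d$ for the distance and $\overline B(x,r)$ for closed
balls. Geodesics have unit speed and lie in the interior of $M$. The proof
of the proposition rests on two lemmas.

\begin{lemma}\label{lem:escape}
Let $\gamma:[0,T)\to M$ $(0<T\le\pi)$ be a geodesic which leaves every
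compact set as $t\to T$. Then $h(\gamma(0))>0$.
\end{lemma}

\begin{proof}
Put $p:=P\circ\gamma$, $c:=\nu\circ\gamma$ and $y:=p\cdot c$. Since
$c''=-c$ and $p'\cdot c=0$, we have
$$
y'=p\cdot c',\qquad y''+y=p'\cdot c'>0.
$$
As $p(t)\to o$, both $y$ and $y'$ tend to $0$ when $t\to T$. Hence
$$
y(0)=\Bigl[y'\sin t-y\cos t\Bigr]_0^T=\int_0^T(y''+y)\sin t\,dt>0.
\qedhere
$$
\end{proof}

Fix a non-empty compact set $A_0\subset M$ containing a neighborhood of
$\partial M$.

\begin{lemma}\label{lem:ball}
Suppose that $x\notin A_0$ and $h(x)\le0$, and put $r:=d(x,A_0)$. Then
$r\le\pi$, the ball $\overline B(x,r)$ is compact, and $A_0$ is joined to
$x$ by a geodesic of length $r$.
\end{lemma}

\begin{proof}
Put $r':=\min\{r,\pi\}$, and let $\gamma:[0,T)\to M$ be a maximal
geodesic issuing from $x$. Suppose that $T\le r'$. Having finite length,
$\gamma$ either converges to a point of $M$ or leaves every compact set.
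In the first case the limit is an interior point, because
$d(x,\partial M)>r$, and this contradicts the maximality. The second case
contradicts Lemma \ref{lem:escape}. So $T>r'$, and $\exp_x$ is defined on
a ball of some radius $r''>r'$.

By the Hopf-Rinow argument, every point at distance less than $r''$ from
$x$ is joined to $x$ by a minimizing geodesic. In curvature $1$, a
minimizing geodesic has length at most $\pi$. If $r>\pi$, then $r''>\pi$,
and the connectedness of $M$ would give a point whose distance from $x$
lies in $(\pi,r'')$, which is impossible. Thus $r=r'$, and
$\overline B(x,r)$ is the image under $\exp_x$ of the closed ball of
radius $r$. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:h}]
Let $x_j\notin A_0$ be a sequence with $h(x_j)\le0$. We must find a
convergent subsequence. Let $\gamma_j:[0,r_j]\to M$ be a geodesic from
$A_0$ to $x_j$ as in Lemma \ref{lem:ball}. For $0\le s\le r_j$,
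\begin{equation}\label{eq:nested}
d(\gamma_j(s),A_0)=s,\qquad
\overline B(\gamma_j(s),s)\subset\overline B(x_j,r_j),
\end{equation}
so that $\overline B(\gamma_j(s),s)$ is compact. The points $\gamma_j(0)$
lie on the frontier of $A_0$, which is a compact subset of the interior
of $M$. After passing to a subsequence, $r_j\to r\le\pi$ and
$\gamma_j'(0)$ converges to a unit vector. Let $\gamma:[0,T)\to M$ be the
maximal geodesic with this initial vector.

If $T>r$, then $x_j\to\gamma(r)$. Suppose that $T\le r$, and fix
$s\in(T/2,T)$. Since $\gamma_j(s)\to\gamma(s)$ and $T-s<s$,
\eqref{eq:nested} shows that $\overline B(\gamma(s),T-s)$ is compact and
disjoint from $A_0$. This ball contains $\gamma([s,T))$, so $\gamma$
extends beyond $T$, a contradiction.
\end{proof}

\section{The convexity of the inversion}

On the set $\{h>0\}$ we write the inversion of $P$ as
$$
\frac{P}{P\cdot P}=w\mu,\qquad w:=\frac1{|P|},\quad \mu:=\frac{P}{|P|}.
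$$
There the position vector is transversal to the hypersurface, and so
$\mu$ is a local diffeomorphism into $S^n$. By Proposition \ref{prop:h},
we can take a non-empty compact set $A\subset M$ containing a neighborhood
of $\partial M\cup\{h\le0\}$, and a Riemannian metric on $M$ which
coincides with $d\mu\cdot d\mu$ on $M\setminus A$.

{\it From now on, the distance $d$, the open balls $B(x,r)$ and the
geodesics refer to this metric.} The distance and the open balls of $S^n$
are denoted by $d_S$ and $B_S$.

\begin{proposition}\label{prop:ball}
Let $0<r\le\pi/4$, and let $x\in M$ satisfy $d(x,A)>3r$. Then $\mu$ maps
$B:=B(x,r)$ isometrically onto a convex open subset $\Omega$ of $S^n$.
Moreover, $P$ embeds $B$ into the boundary of a convex body.
\end{proposition}

The point is that $B$ need not be relatively compact in $M$. The next
lemma compensates for this.

\begin{lemma}\label{lem:w}
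Along a unit speed geodesic $\gamma:[0,\ell]\to M\setminus A$, the
function $w$ satisfies $w''+w>0$. If $\ell\le\pi/2$, then
$w\le w(\gamma(0))+w(\gamma(\ell))$ on $\gamma$.
\end{lemma}

\begin{proof}
Put $p:=P\circ\gamma$. The curve $c:=wp$ is a unit speed great circle,
and so
$$
0=c''+c=(w''+w)p+2w'p'+wp''.
$$
The inner product with $\nu$ gives
$(w''+w)h=-w\,p''\cdot\nu=w\,p'\cdot\nu'>0$, which is the first
assertion. For $0<\ell\le\pi/2$, Sturm's comparison then yields
$$
w(t)\le\frac{w(0)\sin(\ell-t)+w(\ell)\sin t}{\sin\ell}
\le w(0)+w(\ell).
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
We first prove the following claim.

\smallskip
\noindent$(*)$ {\it If $y\in B$, $z\in M$ and $d(y,z)<2r$, then the minor
arc from $\mu(y)$ to $\mu(z)$ lifts to a geodesic from $y$ to $z$, and
$d(y,z)=d_S(\mu(y),\mu(z))$.}

\smallskip
Take a path $c:[0,1]\to M$ from $y$ to $z$ of length less than $2r$. It
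does not meet $A$. Let $J$ be the set of $s\in[0,1]$ such that the minor
arc from $\mu(y)$ to $\mu(c(s))$ lifts to a geodesic from $y$ to $c(s)$.
Then $0\in J$, and $J$ is open because $\mu$ is a local diffeomorphism.
The lifts have length less than $2r\le\pi/2$. By Lemma \ref{lem:w}, they
all lie in the set
$$
\Bigl\{|P|\ge\frac{1}{2\max (w\circ c)}\Bigr\}\cap
\bigl\{d(\cdot,A)\ge d(x,A)-3r\bigr\},
$$
which is a compact subset of $M\setminus A$ since $P$ tends to the origin.
So $J$ is closed by the Arzel\`a-Ascoli theorem, and $1\in J$. In
particular, $d(y,z)\le d_S(\mu(y),\mu(z))$. The opposite inequality holds
because $\mu$ preserves the length of every such path $c$. This proves
$(*)$.

By $(*)$, $\mu$ maps $B$ isometrically onto an open set
$\Omega\subset B_S(\mu(x),r)$. Let $y,z\in B$, and let $p$ be a point on
the geodesic joining them. Then $p$ is at distance less than $r$ from $y$
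or from $z$, and so $d(x,p)<2r$. By $(*)$ and the convexity of
$B_S(\mu(x),r)$,
$$
d(x,p)=d_S(\mu(x),\mu(p))<r.
$$
Hence $p\in B$, and $\Omega$ is convex.

Regard $w$ as a function on $\Omega$, and extend it to the open convex
cone over $\Omega$ by
\begin{equation}\label{eq:W}
W(\xi):=|\xi|\,w(\xi/|\xi|).
\end{equation}
At a point of $\Omega$, the Hessian of $W$ annihilates the radial
direction, and its value on a unit tangent vector of $S^n$ is $w''+w>0$.
So $W$ is convex. Since $P$ is bounded, the closure of $\{W<1\}$ is a
convex body, and $P=\mu/w$ embeds $B$ onto the part $\{W=1\}$ of its
boundary.
\end{proof}

\section{Proof of the main theorem}

Let $\overline M$ be the metric completion of $(M,d)$, and put
$L:=\overline M\setminus M$. Then $\overline M$ is a complete length
space, in which $M$ is open and dense. Fix $r\in(0,\pi/4]$ so small that
$\{x\in M\,;\,d(x,A)\le5r\}$ is compact. Then $d(q,A)\ge5r$ for each
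$q\in L$.

Let $q\in L$, and take $x\in M$ with $d(x,q)<r$. Proposition
\ref{prop:ball} applies to $B=B(x,r)$, and $\mu$ extends to an isometry
from the closure of $B$ in $\overline M$ onto $\overline\Omega$. Thus the
open ball of $\overline M$ with center $x$ and radius $r$ is identified
with
\begin{equation}\label{eq:chart}
\overline\Omega\cap B_S(\mu(x),r).
\end{equation}
In this chart, the points of $M$ correspond to $\Omega$, and those of $L$
correspond to $\partial\Omega\cap B_S(\mu(x),r)$. Since $\Omega$ is open
and convex, $\overline M$ is a topological manifold with boundary
$\partial M\sqcup L$. In particular, it is locally compact. By the
Hopf-Rinow-Cohn-Vossen theorem (cf. \cite[Section 2.5]{BBI}), its bounded
closed subsets are compact, and any two of its points are joined by a
shortest path.

\begin{lemma}\label{lem:avoid}
A shortest path of $\overline M$ whose end points belong to $M$ does not
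meet $L$.
\end{lemma}

\begin{proof}
Suppose that such a path $\gamma$ meets $L$ for the first time at $t_0$.
For small $\varepsilon>0$, the restriction of $\gamma$ to
$[t_0-\varepsilon,t_0+\varepsilon]$ is represented in the chart
\eqref{eq:chart} by an arc of a great circle from a point of $\Omega$ to a
point of $\overline\Omega$. As $\Omega$ is open and convex, the midpoint
of this arc belongs to $\Omega$. So $\gamma(t_0)\in M$, a contradiction.
\end{proof}

Let $x\in M\setminus A$. By the lemma, a shortest path from $x$ to $A$
is, apart from its last point, a minimizing geodesic of $M\setminus A$,
where the curvature is $1$. Hence $d(x,A)\le\pi$. So $\overline M$ is
bounded, and therefore compact. Together with \eqref{eq:chart}, this
proves (1).

The compact set $L$ is covered by finitely many of the charts
\eqref{eq:chart}. By Proposition \ref{prop:ball}, the intersection of each
of them with $M$ is embedded by $P$ into the boundary of a convex body.
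The rest of $M$ is compact, and each of its points has a neighborhood with
the same property because $dP\cdot d\nu$ is definite. This proves (2).

Finally, let $U$ be one of the open sets in (2), and $G$ the
corresponding convex body. Then $\nu$ is the outer normal of $G$ along
$P(U)$. Put
$$
U_t:=U\cap\{|P|<t\},\qquad G_t:=G\cap\{|\xi|\le t\}.
$$
For $x\in U_t$, the point of $G_t$ nearest to $P(x)+t\nu(x)$ is $P(x)$.
So $P+t\nu$ maps $U_t$ injectively into the boundary of the closed
$t$-neighborhood of $G_t$, which is a convex body contained in
$\{|\xi|\le2t\}$. The area of the boundary of a convex body is monotone
under inclusion, and hence
$$
\sum_{k=0}^n t^k\int_{U_t}\sigma_k\,dA\le(2t)^n\op{vol}(S^n).
$$
Every term on the left is non-negative. Summing over the finitely many
sets $U$, we get (3), and the proof of Theorem \ref{thm:main} is complete.

\medskip
To obtain Corollary \ref{cor:K}, we move the singular point to the origin
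and apply (3) with $M=D\setminus\{0\}$ and $k=0$. Its second assertion is
then the theorem of \cite{GHM} that an isolated singularity of finite
area is of one of the three listed types.

\begin{example}
The number of convex pieces has no universal bound when $n=2$. Indeed,
the $m$-fold covering of a punctured spherical cap satisfies the
hypotheses, and needs at least $m$ pieces. The connectedness of $M$ is
essential: the disjoint union of spheres of radii $1/j$ $(j=1,2,\dots)$
passing through the origin has infinite total curvature.
\end{example}

\begin{example}\label{ex:sign}
If $K$ changes sign, the total absolute curvature can be infinite even for
a $C^1$-graph. Consider $z=\rho^2\sin(\rho^{-3/4})$, where
$\rho=\sqrt{x^2+y^2}\le 1$. Then $\int|K|\,dA$ is $2\pi$ times the total
variation of $(1+z_\rho^2)^{-1/2}$. At $\rho=(j\pi)^{-4/3}$ we have
$z_\rho=\frac34(-1)^{j+1}(j\pi)^{-1/3}$, and $z_\rho$ vanishes between
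consecutive such points. Since $\sum j^{-2/3}$ diverges, the variation is
infinite.
\end{example}

\section{An alternative proof of the corollary}

The equivalence of finite area and finite total mean curvature was
obtained in \cite[Section 3]{GHM} by integrating the Laplacian of $|P|^2$
with respect to the second fundamental form. If the curvature is pinched,
then the lower order term in that formula is absorbed by the mean
curvature near the singular point. This observation does not give
Theorem \ref{thm:main}, but it is valid in any ambient space.

\begin{proposition}
Let $N$ be a Riemannian $3$-manifold and $o\in N$. Let $n=2$, and let
$P:M\to N$ be a $C^\infty$-immersion such that
$\{\op{dist}(P,o)\ge t\}$ is compact for each $t>0$. Suppose that its
shape operator $S$ satisfies $a\le\det S\le b$ for positive constants
$a,b$. Then $P$ has finite area and finite total mean curvature.
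\end{proposition}

\begin{proof}
Choose the unit normal $\nu$ so that $S=\overline\nabla\nu$ is positive
definite, and put
$$
H:=\frac12\op{tr}S\ (\ge\sqrt a),\qquad Q:=2H\op{Id}-S.
$$
Then $Q$ is positive definite, $\op{tr}Q=2H$ and $QS=(\det S)\op{Id}$. By
the Codazzi equation, $\op{div}Q$ is given by components of the curvature
tensor of $N$. So $|\op{div}Q|\le C_0$ for some constant $C_0$ wherever
$P$ is near $o$.

Put $\rho:=\op{dist}(\cdot,o)$ and $\varphi:=\rho^2/2$. Near $o$, the
function $\varphi$ is smooth, and its Hessian is at least one half of the
metric. The Hessian of its restriction to $M$ is
$\overline\nabla^2\varphi-\langle\overline\nabla\varphi,\nu\rangle S$.
Therefore
\begin{equation}\label{eq:div}
\op{div}(Q\nabla\varphi)\ge H-(2b+C_0)\rho\ge\frac H2
\end{equation}
on the subset $\{\rho<\rho_0\}$ of $M$, provided that $\rho_0$ is small.

Take a smooth function $\psi:M\to[0,1]$ which is supported in
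$\{\rho<\rho_0\}\setminus\partial M$ and equals $1$ outside a compact set.
Let $\eta:[0,\infty)\to[0,1]$ be smooth, non-decreasing, and zero near $0$.
Then $\psi\,\eta(\varphi)$ has compact support, and \eqref{eq:div} gives
\begin{align*}
\frac12\int\psi\,\eta(\varphi)H\,dA
&\le-\int\eta(\varphi)\langle Q\nabla\varphi,\nabla\psi\rangle\,dA
-\int\psi\,\eta'(\varphi)\langle Q\nabla\varphi,\nabla\varphi\rangle\,dA\\
&\le\int|\langle Q\nabla\varphi,\nabla\psi\rangle|\,dA.
\end{align*}
The last integral is finite and independent of $\eta$. The set $P^{-1}(o)$
is discrete. Letting $\eta$ increase to $1$ on $(0,\infty)$, we get
$\int_MH\,dA<\infty$. The area is finite because $H\ge\sqrt a$.
\end{proof}

\section{The ends in higher dimensions}

For $n\ge3$, the multiple winding around a singular point cannot occur.

\begin{theorem}\label{thm:high}
Let $P$ be as in Theorem \ref{thm:main}, with $n\ge3$. Then each end of
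$M$ has a neighborhood which is mapped homeomorphically onto a punctured
neighborhood of $o$ in the boundary of a convex body.
\end{theorem}

We use van Heijenoort's theorem \cite{H} in the following form, where
properness guarantees his completeness hypothesis.

\begin{fact}\label{fact:H}
Let $\Sigma$ be a connected topological manifold without boundary, of
dimension $m\ge2$, and let $\phi:\Sigma\to\R^{m+1}$ be a proper continuous
map. Suppose that each point has a neighborhood which $\phi$ embeds into
the boundary of a convex body, and that for some point this body has a
supporting hyperplane meeting it only at the image of that point. Then
$\phi$ is a homeomorphism onto the boundary of a closed convex set with
non-empty interior.
\end{fact}

We keep the notation of Section 4, and put $\tau:=d(\cdot,L)$. Since
$\overline M$ is compact, there is $\varepsilon\in(0,r/4)$ such that every
ball of radius $r/4$ contains a point where $\tau>\varepsilon$.

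Let $\tau(x)=\varepsilon$, and consider the chart \eqref{eq:chart}
centered at $x$. On $B(x,r/4)$, the function $\tau$ is the spherical
distance to $S^n\setminus\Omega$. Since $\Omega$ is an intersection of
open hemispheres, the set
$$
\Omega_\varepsilon:=
\{z\in S^n\,;\,d_S(z,S^n\setminus\Omega)\ge\varepsilon\}
$$
is an intersection of closed balls of radius $\pi/2-\varepsilon$, and each
point of $\partial\Omega_\varepsilon$ lies on the boundary of one of these
balls. The interior of $\Omega_\varepsilon$ is non-empty by the choice of
$\varepsilon$. Near $x$, the sets $\{\tau\ge\varepsilon\}$ and
$\{\tau=\varepsilon\}$ correspond to $\Omega_\varepsilon$ and
$\partial\Omega_\varepsilon$, respectively. So $\{\tau=\varepsilon\}$ is a
closed topological $(n-1)$-manifold. The next lemma is a non-smooth case
of a theorem of do Carmo-Warner \cite{CW}.

\begin{lemma}\label{lem:link}
If $n\ge3$, then $\mu$ is injective on each connected component $\Sigma$
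of $\{\tau=\varepsilon\}$.
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$, and let $V\subset\Sigma$ be a small closed disk around
$x$. By the above description, there is an open hemisphere $S_+$ which
contains $\mu(V\setminus\{x\})$ and has $\mu(x)$ on its boundary. The
connected set $V\setminus\{x\}$ lies in a connected component $\Sigma'$ of
$\Sigma\cap\mu^{-1}(S_+)$.

Identify $S_+$ with $\R^n$ by the central projection. Then
$\mu:\Sigma'\to\R^n$ is proper, and Fact \ref{fact:H} shows that it is a
homeomorphism onto the boundary of a convex set. This boundary is
non-compact and contains no segment. So $\Sigma'$ is homeomorphic to
$\R^{n-1}$, which has only one end. It follows that
$\Sigma'\setminus\op{int}V$ is compact. Thus $\Sigma'\cup\{x\}$ is compact
and open in $\Sigma$, and so coincides with $\Sigma$. Since
$\mu(x)\notin S_+$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
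Each end of $M$ has a neighborhood in some connected component $E$ of
$\{\tau\le\varepsilon\}\subset\overline M$. Let $\Sigma_1,\dots,\Sigma_l$
be the components of $\{\tau=\varepsilon\}$ contained in $E$. By Lemma
\ref{lem:link}, $\mu(\Sigma_i)$ separates $S^n$ into two domains. Let
$Z_i$ be the closure of the one lying on the side of $\Omega_\varepsilon$.
We attach each $Z_i$ to $E$ along $\Sigma_i$. The result is a compact
connected manifold $X$ with boundary $L\cap E$, and $\mu$ extends to a
local homeomorphism from $X\setminus L$ into $S^n$.

Give $X$ the induced length metric. The proof of Lemma \ref{lem:avoid}
shows that two distinct points of $X\setminus L$ are joined by a
minimizing geodesic in $X\setminus L$. Its length is at most $\pi$, so its
end points have distinct images. Hence $\mu$ is a homeomorphism from
$X\setminus L$ onto a connected open set $\Omega_0\subset S^n$.

Take $t_0>0$ less than the minimum of $|P|$ on $\{\tau=\varepsilon\}$.
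Define a continuous function $R$ on $\Omega_0$ by $R:=\min\{|P|,t_0\}$ on
the image of $E\cap M$, and $R:=t_0$ on each $Z_i$. It tends to $0$ at
$\partial\Omega_0$. So the boundary of the connected open set
$$
G:=\{tz\,;\,z\in\Omega_0,\ 0<t<R(z)\}
$$
consists of $o$ and the points $R(z)z$. Near each of the latter, $G$ is
given by $|\xi|<t_0$, or by $|\xi|<t_0$ and $W(\xi)<1$
(cf. \eqref{eq:W}). Thus $G$ is locally convex at every boundary point
other than $o$.

We show that $\overline G$ is convex by Tietze's argument. Let $a,b,c$ be
linearly independent vectors with $[a,b]\cup[b,c]\subset G$, and put
$c_s:=(1-s)b+sc$. Suppose that $[a,c]\not\subset G$. Take the least $s$
with $[a,c_s]\not\subset G$, and let $p$ be the point of
$[a,c_s]\setminus G$ nearest to $a$. Then $[a,c_s]\subset\overline G$,
$[a,p)\subset G$, and $p\ne a,c_s,o$. The local convexity at $p$ forces
$p\in G$, a contradiction. So $[a,c]\subset G$.

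Any two points of $G$ are joined by a polygon in $G$. After a small
perturbation, any three of its vertices are linearly independent, and the
intermediate vertices can then be removed one at a time. Hence
$\overline G$ is convex. Finally, $P$ maps $E\cap M\cap\{|P|<t_0\}$
homeomorphically onto $\partial\overline G\cap\{0<|\xi|<t_0\}$, which
proves the theorem.
\end{proof}

\begin{corollary}
Let $P$ be a continuous map from a closed connected manifold of dimension
$n\ge3$ into $\R^{n+1}$ which is a strictly locally convex immersion
outside a finite set. Then $P$ is a homeomorphism onto the boundary of a
convex body.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:high} to a punctured closed ball around each
exceptional point. Then $P$ satisfies the hypotheses of Fact \ref{fact:H}.
\end{proof}

Branched coverings of the round sphere show that the corollary fails for
$n=2$.

\appendix
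\section{The case of non-positive curvature}

For saddle surfaces, a classical count of the critical points of height
functions gives the following bound.

\begin{proposition}
Let $P:D\setminus\{0\}\to\R^3$ be a $C^\infty$-immersion with $K\le0$
which extends continuously to $D$. Then
$$
\int|K|\,dA\le2\int_{\partial D}\kappa\,ds,
$$
where $\kappa$ is the curvature of the space curve $P|_{\partial D}$.
\end{proposition}

\begin{proof}
We may assume that $P(0)=o$. Let $\nu$ be a unit normal vector field and
$h:=P\cdot\nu$. For almost every $e\in S^2$, the function $g:=P\cdot e$ has
only non-degenerate critical points, none of which lies on $\partial D$,
and $g|_{\partial D}$ is a Morse function. The critical points of $g$ are
saddles since $K\le0$. Let $m(e)$ be the number of local maxima of
$g|_{\partial D}$.

Let $c>0$ be a regular value of both $g$ and $g|_{\partial D}$. Then
$X_c:=\{g\ge c\}$ is a compact subset of $D\setminus\{0\}$. If it contains
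$s$ saddles, Morse theory gives $\chi(X_c)\le m(e)-s$. On the other hand,
each bounded component of $\R^2\setminus X_c$ lies in the interior of $D$
and contains a local minimum of $g$, which can only be the point $0$. So
there is at most one such component, and $\chi(X_c)\ge0$. Hence
$s\le m(e)$. Letting $c\to0$, we see that the map $\op{sgn}(h)\,\nu$,
defined on $\{h\ne0\}$, takes the value $e$ at most $m(e)$ times.

At a point where $K\ne0$, $h=0$ and $P\ne o$, we have
$dh=P\cdot d\nu\ne0$. So $\{h=0,\ K\ne0\}$ has measure zero. The area
formula and Milnor's formula for the total curvature of a closed curve
\cite{M} now give
$$
\int|K|\,dA\le\int_{S^2}m(e)\,de=2\int_{\partial D}\kappa\,ds.
\qedhere
$$
\end{proof}

Together with Theorem \ref{thm:main}, this shows that an isolated
singularity has finite total absolute curvature whenever $K$ does not
vanish near it (cf. Example \ref{ex:sign}). In particular, the first
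assertion of Corollary \ref{cor:K} holds for every non-zero constant
curvature.

\end{document}
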